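\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\bx}{{\bf x}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\head}[1]{\vspace{0.05in}\textbf{#1}}

\begin{document}

\title{The List Decoding Capacity Region of an Arbitrarily Varying Multiple-Access Channel With and Without Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an arbitrarily varying multiple-access channel (AVMAC) with $k$ senders, subject to input and state constraints, under deterministic coding, average error and lists of a fixed size $L$. For every $k$ and $L$, we give a single-letter formula for the capacity region that is valid for all but finitely many values of the state constraint. Such a formula was not known for $L\ge2$, even with one sender. Two examples show that, at an exceptional value, either our inner or our outer bound can fail to be tight. Without constraints there are no exceptions, and we also find the optimal error probability for lists that are too short. Finally, for two senders and symmetrizability $\Omega$, the smallest sufficient list size can be any integer from $\Omega+1$ to $(\Omega+1)^2$.
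\end{abstract}

\section{Introduction}

Several senders use fixed codebooks to reach one receiver, while a jammer, who knows the codebooks but not the messages, selects the states of the channel. The receiver may name $L$ message tuples, and succeeds if the transmitted tuple is among them. We ask which rates can be attained with vanishing average error, for finite alphabets and possibly with constraints on the codewords and on the states.

For a single sender and $L=1$, Csisz\'ar and Narayan \cite{CN} found the capacity under constraints, except at one critical value of the state constraint. For general $L$ and no constraints, it was found by Blinovsky, Narayan and Pinsker \cite{BNP} and by Hughes \cite{Hughes}. For lists together with a state constraint, Sarwate and Gastpar \cite{SG} gave two bounds that differ in general, and conjectured that the converse could be tightened. Zhang, Jaggi and Budkuley \cite{ZJB} identified the least list size that permits a positive rate. They also gave a lower bound on the capacity, but their matching upper bound depends on a combinatorial conjecture.

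For two senders and $L=1$, the unconstrained problem is treated in \cite{Jahn,Gubner,AC}, and the constrained one by Pereg and Steinberg \cite{PS}. For unique decoding with more senders, see \cite{SBDP}. Nitinawarat \cite{Nit} defined the symmetrizability $\Omega$ of an unconstrained two-sender AVMAC. He proved that the list-of-$L$ capacity region has an empty interior for $L\le\Omega$ and is the random code region for $L\ge(\Omega+1)^2$. Cai \cite{Cai} located the exact threshold by describing a list as a bipartite graph, and left the constrained case open. For that case, Zhang \cite{Zhang} gave inner and outer bounds based on two different notions of symmetrizability.

In this paper we determine the constrained region for every number of senders and every list size, outside a finite set of values of the state constraint. Two observations drive the proof. For the converse, every code has a large subcode whose coordinates are nearly pairwise independent. On such a subcode, the cost of a symmetrizing attack concentrates at a single-letter value. For achievability, a random code can be chosen so that each state sequence helps only a bounded number of wrong codewords to look plausible, even at rates close to capacity.

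\section{Preliminaries}

Let $[M]=\{1,\ldots,M\}$, let logarithms be binary, and let $d(P,Q)=\sum|P-Q|$. An AVMAC with $k\ge1$ senders is a conditional distribution $W(z|x_1,\ldots,x_k,s)$ on finite alphabets $\mathcal X_1,\ldots,\mathcal X_k,\mathcal S,\mathcal Z$, used memorylessly.

The input constraint of sender $a$ is a polytope $\Pi_a$ with nonempty interior in the simplex of distributions on $\mathcal X_a$. The cost of a distribution $q$ on $\mathcal S$ is
\[
\ell(q)=\max_{j\in[\nu]}\sum_s q(s)\ell_j(s)
\]
for given functions $\ell_1,\ldots,\ell_\nu$; the usual case is $\nu=1$. A state sequence $\bs$ is \emph{admissible} if its type has cost at most $\Lambda$. We fix a minimizer $q_0$ of $\ell$ and always assume $\Lambda>\ell(q_0)$. The unconstrained AVMAC is the case in which each $\Pi_a$ is the whole simplex, $\ell\equiv0$ and $\Lambda=1$.

A code gives sender $a$ codewords $\bx_{a,i}\in\mathcal X_a^n$, $i\in[M_a]$, not necessarily distinct, with types in $\Pi_a$. Its decoder $\phi_L$ maps each $\bz\in\mathcal Z^n$ to at most $L$ elements of $\mathcal M=\prod_a[M_a]$. Put
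\[
\bar e_L(\bs)=\frac1{|\mathcal M|}\sum_{m\in\mathcal M}W^n\big(\{\bz:m\notin\phi_L(\bz)\}\,\big|\,\bx_m,\bs\big).
\]
Following \cite{Nit}, for a rate tuple $R\ge0$ let
\[
\bar p_L(R)=\sup_{\epsilon>0}\ \limsup_{n\to\infty}\ \min_{\text{codes with }\log M_a\ge n(R_a-\epsilon)\ \forall a}\ \ \max_{\bs\text{ admissible}}\bar e_L(\bs).
\]
The capacity region $C_L$ is the closure of $\{R:\bar p_L(R)=0\}$. All encoders are deterministic. This differs from \cite{PS}, where a sender of rate zero may randomize privately.

An \emph{input law} is a distribution $P=P_\Theta\prod_aP_{X_a|\Theta}$, where $\Theta$ is a finite time-sharing variable and $P_{X_a}\in\Pi_a$ for all $a$. Fix a nonempty set $A\subseteq[k]$ of \emph{active} senders. The other senders will have one codeword each, so their inputs $Y=X_{[k]\setminus A}$ are known to the jammer. For nonempty $J\subseteq A$ let
\begin{equation}\label{IJ}
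I_J^A(P)=\min_{q(s|\theta,y):\ \ell(P_S)\le\Lambda} I(X_J\wedge Z\,|\,X_{[k]\setminus J},\Theta),
\end{equation}
where the joint distribution is $P\times q\times W$. With $R(J)=\sum_{a\in J}R_a$, put
\[
\mathcal R_A(P)=\{R\ge0:\ R_a=0\text{ for }a\notin A,\ \ R(J)\le I^A_J(P)\text{ for all nonempty }J\subseteq A\}.
\]

\section{Main Results}

We call a pair $v=(a,i)$, standing for message $i$ of sender $a$, a \emph{vertex}. A message tuple $e=(e_a)_{a\in A}$ is identified with its set of vertices $(a,e_a)$. For a set $V$ of vertices, $x_V$ denotes an assignment of a letter $x_v\in\mathcal X_a$ to each $v=(a,i)\in V$.

\head{Definition 1:} An \emph{$A$-configuration} is a finite nonempty set $H$ of tuples indexed by $A$. Let $V=V(H)$ be its set of vertices. A \emph{symmetrizer} of $H$ at $y$ is a family of conditional distributions $U_e(s|x_{V\setminus e})$, $e\in H$, such that for all $x_V$ and $z$,
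\begin{equation}\label{sym}
\sum_s W(z|x_e,y,s)\,U_e(s|x_{V\setminus e})\quad\text{is the same for all }e\in H.
\end{equation}

\head{Definition 2:} Given an input law $P$, choose a symmetrizer $U^{\theta,y}$ of $H$ at $y$ for every pair $(\theta,y)$, and put
\[
q_e(s)=\sum_{\theta,y,x_{V\setminus e}}P(\theta,y)\Big(\prod_{v=(a,i)\in V\setminus e}P_{X_a|\Theta}(x_v|\theta)\Big)U_e^{\theta,y}(s|x_{V\setminus e}).
\]
Let $\lambda_H(P)$ be the minimum of $\max_{e\in H}\ell(q_e)$ over all such choices. If $H$ has no symmetrizer at some $y$, let $\lambda_H\equiv\infty$. Finally, let
\[
\lambda_L^A(P)=\min\{\lambda_H(P):\ H\text{ an $A$-configuration},\ |H|=L+1\}.
\]

Up to renaming messages, this minimum is over at most $(L+1)^{k(L+1)}$ configurations. For two active senders a configuration is a bipartite graph, as in \cite{Cai}. The cost extends the weak symmetrizing costs of \cite{SG,Zhang}; see also \cite{ZJB}. Note that each tuple has its own $U_e$, and that the most expensive one is charged. Define
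\[
\underline C_L=\mathrm{cl}\Big(\{0\}\cup\bigcup_A\ \bigcup_{P:\,\lambda_L^A(P)>\Lambda}\mathcal R_A(P)\Big),\qquad
\overline C_L=\{0\}\cup\bigcup_A\ \bigcup_{P:\,\lambda_L^A(P)\ge\Lambda}\mathcal R_A(P).
\]

\begin{theorem}
For every $k$, $L$ and $\Lambda>\ell(q_0)$,
\[
\underline C_L\subseteq C_L\subseteq\overline C_L .
\]
For given $W$, $(\Pi_a)$, $\ell$ and $L$, the three regions are equal for all but finitely many $\Lambda$. In both bounds it suffices to let $\Theta$ take $N=2^k+(L+1)^{k(L+1)}+\sum_a|\mathcal X_a|$ values.
\end{theorem}

Let $\Lambda_L=\max_P\lambda_L^{[k]}(P)$. The theorem and its proof show that $int(C_L)\ne\emptyset$ if $\Lambda<\Lambda_L$, and that $int(C_L)=\emptyset$ if $\Lambda>\Lambda_L$. For $k=\nu=1$, the only possible exception is $\Lambda=\Lambda_L$, which for $L=1$ is the value excluded in \cite{CN}.

Now consider an unconstrained AVMAC. Let $L_A\le\infty$ be the largest size of an $A$-configuration that has a symmetrizer at every $y$, and let $C_A^R=\bigcup_P\mathcal R_A(P)$. Write $L^*=L_{[k]}$ and $C^R=C^R_{[k]}$. The latter is the random code region of \cite{Jahn}, in the time-sharing form used in \cite{GH,PS}. Let
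\[
I_0=\min_a\min_{P_S}I(X_a\wedge Z|X_{[k]\setminus\{a\}}),
\]
where the inputs are uniform and $X_1,\ldots,X_k,S$ are independent.

\begin{theorem}
For every unconstrained AVMAC the following hold.

a) For every $L$,
\[
C_L=\{0\}\cup\bigcup_{A:\,L_A\le L}C_A^R.
\]
In particular, $C_L=C^R$ has a nonempty interior if $L\ge L^*$, and $int(C_L)=\emptyset$ if $L<L^*$.

b) If $int(C^R)\ne\emptyset$, then $I_0>0$ and $L^*\le(\log|\mathcal Z|/I_0)^k$. Moreover, for every $R\in int(C^R)$ and every $L$,
\[
\bar p_L(R)=\max\{0,\,1-L/L^*\}.
\]
\end{theorem}

For $k=2$, the exact threshold and its finiteness are due to Cai \cite{Cai}; finiteness for binary alphabets is in \cite{Nit}. In our notation, the result of \cite{Nit} quoted in Section I reads $\Omega+1\le L^*\le(\Omega+1)^2$. Nothing more can be deduced from $\Omega$ alone.

\begin{theorem}
For all integers $\Omega\ge0$ and $\Omega+1\le h\le(\Omega+1)^2$, there is an unconstrained two-sender AVMAC with symmetrizability $\Omega$ and $L^*=h$.
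\end{theorem}

One would like one of the two bounds in Theorem 1 to be tight for every $\Lambda$. Our last result shows that neither is.

\begin{theorem}
Let $k=1$, $L=2$, $\mathcal X=\{0,1\}$, $\mathcal S=\{0,1,2\}$ and $Z=X+S$.

a) If the input constraint is $P_X(1)\le\frac12$, $\ell(q)=q(1)+2q(2)$ and $\Lambda=1$, then $C_2=\underline C_2=\{0\}\neq\overline C_2$.

b) If the input is unconstrained, $\ell(q)=q(1)$ and $\Lambda=\frac12$, then $C_2=\overline C_2\ne\underline C_2=\{0\}$.
\end{theorem}

\section{Proofs}

We regard an input law as the parameter vector $(P_\Theta,P_{X_1|\Theta},\ldots,P_{X_k|\Theta})$. The following routine lemma is proved in Appendix A.

\begin{lemma}
a) For a fixed alphabet of $\Theta$, each $I_J^A$ is continuous, and each $\lambda_H$ is continuous or identically infinite.

b) Given $A$ and $P$, there is an input law $P'$ with $N$ values of $\Theta$ such that $\lambda_L^A(P')\ge\lambda_L^A(P)$ and $I_J^A(P')\ge I_J^A(P)$ for all $J$.
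\end{lemma}

This proves the last sentence of Theorem 1 and shows that $\overline C_L$ is compact.

\head{Proof of Theorem 1 (outer bound):} We use a form of the wringing technique \cite{Ahl82}, also known as correlation rounding \cite{RT}. Its short proof is given in Appendix B.

\begin{lemma}
For every integer $r\ge1$, any codebook in $\mathcal X^n$ has a subcodebook containing at least a fraction $\frac12|\mathcal X|^{-r}$ of its messages, whose uniformly chosen codeword $(X_1,\ldots,X_n)$ satisfies
\[
\frac1{n^2}\sum_{t,t'}I(X_t\wedge X_{t'})\le\frac{2\log|\mathcal X|}{r}.
\]
\end{lemma}

Let $R\ne0$ satisfy $\bar p_L(R)=0$. Take codes with $n\to\infty$ and $\liminf\frac1n\log M_a\ge R_a$, whose error tends to zero uniformly over admissible states. After passing to a subsequence, $M_a\to\infty$ for $a$ in a nonempty set $A$, and $M_a$ is constant for $a\notin A$. In particular, $R_a=0$ for $a\notin A$.

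Keeping a fraction $c$ of the messages of one sender multiplies $\bar e_L(\bs)$ by at most $1/c$. So we may keep a single message for each $a\notin A$. We may also apply Lemma 2 to each $a\in A$, with $r\to\infty$ slowly enough that the error still vanishes, $M_a$ still tends to infinity, and the limiting rates are unchanged. The uniformly chosen codeword of each active sender then satisfies
\begin{equation}\label{wring}
\frac1{n^2}\sum_{t,t'}I(X_{a,t}\wedge X_{a,t'})\to0 .
\end{equation}
Let $P^{(n)}$ be the input law in which $\Theta$ is uniform on $[n]$ and $P_{X_a|\Theta=t}$ is the distribution of $X_{a,t}$. Its marginals are averages of codeword types, so they lie in the sets $\Pi_a$. Denote the inactive inputs at time $t$ by $y_t$.

\vspace{0.05in}
{\em Claim 1: $\liminf\lambda_L^A(P^{(n)})\ge\Lambda$.}

Otherwise there are $\delta>0$ and a fixed $H$ with $|H|=L+1$ such that $\lambda_H(P^{(n)})\le\Lambda-\delta$ along a subsequence. Let $U^t=U^{t,y_t}$ be optimal symmetrizers. For each $v=(a,i)\in V(H)$, draw independently a uniform message $\mu_v\in[M_a]$, with codeword ${\bf X}_v$. For $e\in H$, generate a state sequence ${\bf S}_e$ from
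\[
\prod_tU_e^t(s_t|X_{V\setminus e,t}),
\]
and transmit the tuple $\mu_e$. This tuple is uniform and independent of ${\bf S}_e$, so the error probability is $E[\bar e_L({\bf S}_e)]$.

By (\ref{sym}), the joint distribution of $\mu_V$ and the output does not depend on $e$. The tuples $\mu_e$, $e\in H$, are distinct with probability $1-o(1)$, and at most $L$ distinct tuples are listed. Hence
\begin{equation}\label{attack}
\frac1{|H|}\sum_{e\in H}E[\bar e_L({\bf S}_e)]\ \ge\ 1-\frac L{|H|}-o(1).
\end{equation}
This inequality holds for a configuration of any fixed size. It uses only (\ref{sym}) and the fact that $M_a\to\infty$ for $a\in A$.

The expected type of ${\bf S}_e$ is $q_e$, which has cost at most $\Lambda-\delta$. For $t\ne t'$, data processing and the independence of the ${\bf X}_v$ give
\[
I(S_{e,t}\wedge S_{e,t'})\le\sum_{v\in V\setminus e}I(X_{v,t}\wedge X_{v,t'}).
\]
By Pinsker's inequality, each coordinate of the type of ${\bf S}_e$ has variance at most
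\[
\frac1n+\frac1{n^2}\sum_{t\ne t'}\sqrt{2I(S_{e,t}\wedge S_{e,t'})}.
\]
This tends to zero by (\ref{wring}) and Jensen's inequality. Thus ${\bf S}_e$ is admissible with probability $1-o(1)$, and the left side of (\ref{attack}) tends to zero. This contradicts $|H|=L+1$ and proves the claim.

\vspace{0.05in}
{\em Claim 2: $\liminf I_J^A(P^{(n)})\ge R(J)$ for every nonempty $J\subseteq A$.}

Let $q$ attain $I_J^A(P^{(n)})$, and fix $\tau\in(0,1)$. Draw the states independently, using $(1-\tau)q(\cdot|t,y_t)+\tau q_0$ at time $t$. The expected type has cost at most $\Lambda-\tau(\Lambda-\ell(q_0))$, so the sequence is admissible with probability $1-o(1)$. Let $\mu$ be the transmitted tuple. Fano's inequality for lists, memorylessness, and the convexity of mutual information in the channel give
\begin{align*}
(1-o(1))\sum_{a\in J}\log M_a-1-\log L&\le I(\mu_J\wedge{\bf Z}|\mu_{A\setminus J})\\
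&\le\sum_tI(X_{J,t}\wedge Z_t|X_{A\setminus J,t})\ \le\ n\big(I_J^A(P^{(n)})+\tau\log|\mathcal Z|\big).
\end{align*}
Letting $n\to\infty$ and then $\tau\to0$ proves the claim.

Apply Lemma 1b) to each $P^{(n)}$ and take a limit point $P$ of the resulting laws. By Lemma 1a) and the two claims, $\lambda_L^A(P)\ge\Lambda$ and $R\in\mathcal R_A(P)$. Since $\overline C_L$ is closed, it contains $C_L$. \qed

\head{Proof of Theorem 1 (inner bound):} Fix $A$ and $P$ with $\lambda_L^A(P)>\Lambda$. Discard the values of $\Theta$ of probability zero, and mix each $P_{X_a|\Theta=\theta}$ with a little of a strictly positive interior point of $\Pi_a$. By Lemma 1a), it suffices to treat the resulting law. It is strictly positive, and its marginals are interior to the $\Pi_a$.

We now rename $(\Theta,Y)$ as $\Theta$, and write $W_\theta(z|x_A,s)$ for the channel seen by the active senders. Every $y$ occurs in some $\theta$. For each $n$, fix a sequence $\bth$ whose type tends to $P_\Theta$. The inactive senders transmit their components of $\bth$, which meet their constraints for large $n$.

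Every $I_J^A(P)$ is positive. Indeed, if $q$ attains the value zero in (\ref{IJ}), then $\sum_sW_\theta(z|x_A,s)q(s|\theta)$ does not depend on $x_J$. Take $L+1$ distinct tuples that agree outside $J$. Then $U_e^\theta=q(\cdot|\theta)$ symmetrizes them at cost at most $\Lambda$, a contradiction. It therefore suffices to achieve rates such that, for some $\gamma>0$,
\[
R_a>0\quad(a\in A),\qquad R(J)+2\gamma\le I_J^A(P)\quad(\emptyset\ne J\subseteq A).
\]
Take $M_a=\lceil2^{nR_a}\rceil$ for $a\in A$. To the vertex $v=(a,i)$ attach the law $P_v=P_{X_a|\Theta}$. For use in Theorem 4, Lemmas 3 and 4 below allow $P_v$ to vary with $i$, within a fixed finite family of strictly positive laws with marginals interior to $\Pi_a$.

The decoder is a variant of the two-step rules of \cite{CN,BNP,Hughes,AC,Nit}, and has a parameter $\eta>0$. Given $\bz$, a tuple $m$ and a vertex set $V\supseteq m$, let $Q$ be the joint type of $(\bth,\bx_V,\bs,\bz)$. We say that $\bs$ \emph{explains $m$ on $V$} if
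\begin{equation}\label{expl}
d\Big(Q,\ \ Q(\theta,x_{V\setminus m},s)\prod_{v\in m}P_v(x_v|\theta)\,W_\theta(z|x_m,s)\Big)\le\eta .
\end{equation}
By marginalization, $\bs$ then explains $m$ on every $V'$ with $m\subseteq V'\subseteq V$. The two steps are as follows.

1. Let $\Gamma(\bz)$ consist of the tuples $m$ that some admissible state sequence explains on $m$. Let $V(\bz)$ be the set of all vertices of these tuples.

2. Let $\phi(\bz)$ consist of the $m\in\Gamma(\bz)$ that some admissible state sequence explains on $V(\bz)$.

\begin{lemma}
Fix $h$, and consider any sequence of codebooks and outputs with $n\to\infty$ and $\eta\to0$. Suppose that in each instance there is a set $H$ of $h$ tuples such that every $e\in H$ is explained on $V=V(H)$ by an admissible $\bs_e$. Then, along a subsequence and after renaming messages, $H$ and the $P_v$ are fixed, and the joint type of $(\bth,\bx_V,\bs_e,\bz)$ converges to
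\[
P_\Theta(\theta)\prod_{v\in V}P_v(x_v|\theta)\ U_e^\theta(s|x_{V\setminus e})\,W_\theta(z|x_e,s).
\]
Here $(U_e^\theta)_{e\in H}$ satisfies (\ref{sym}) for $W_\theta$, for every $\theta$, and each limit has a state marginal of cost at most $\Lambda$.
\end{lemma}

\head{Proof of Lemma 3:} Choose a subsequence along which $H$ and the $P_v$ are fixed and the types converge, to $Q^e$ say. The $Q^e$ have a common marginal on $(\Theta,X_V,Z)$, and each satisfies (\ref{expl}) with $m=e$ and $\eta=0$. Every $v$ lies in some $e$. So, given $\Theta$, each $X_v$ has law $P_v$ and is independent of $X_{V\setminus\{v\}}$. Hence the law of $X_V$ given $\Theta$ is the strictly positive product $\prod_vP_v$. Put $U_e^\theta=Q^e(s|\theta,x_{V\setminus e})$. The sum in (\ref{sym}) is then the common conditional law of $Z$ given $(\theta,x_V)$. The cost bound passes to the limit. \qed

\vspace{0.05in}
Apply Lemma 3, arguing by contradiction, with $h=L+1$ and with $h=1$. We obtain an $\eta>0$ for which the following hold for all large $n$, all codebooks and all $\bz$. First, $|\phi(\bz)|\le L$, because $\lambda_L^A(P)>\Lambda$. Second,
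\begin{equation}\label{emp}
m\in\Gamma(\bz)\ \Longrightarrow\ I(X_J\wedge Z|X_{A\setminus J},\Theta)\ge R(J)+\gamma\quad\text{for all nonempty }J\subseteq A,
\end{equation}
where the information is computed from the joint type of $(\bth,\bx_m,\bz)$.

If the true state sequence explains the transmitted tuple $m$ on $V(\bz)\cup m$, then $m\in\Gamma(\bz)$, and hence $m\in\phi(\bz)$. So the next lemma completes the proof of the inner bound. Its proof is in the spirit of the deletion method for upper tails \cite{JR}.

\begin{lemma}
Suppose that $R_a>0$ for $a\in A$, and that (\ref{emp}) holds for all codebooks when $n$ is large. Then there are codebooks meeting the input constraints such that, uniformly over admissible $\bs$, with probability $1-o(1)$ the sequence $\bs$ explains the uniformly chosen transmitted tuple $m$ on $V(\bz)\cup m$.
\end{lemma}

\head{Proof of Lemma 4:} Draw the codewords independently, $\bx_v$ from $\prod_tP_v(\cdot|\theta_t)$ conditioned on meeting the input constraint. For large $n$, the conditioning multiplies the probabilities for one codeword by at most 2. Put $\beta=\frac13\min\{\gamma,\eta^2/2\}$, and fix an integer $r$ with $r\beta>\log|\mathcal S|$.

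Fix $\bs$. For a vertex set $B$ and tuples $m,m'$ with $m\cap B=\emptyset$, define
\[
w_B(m,m')=\frac1{|\mathcal M|}\times
\begin{cases}
W^n(\{\bz:\bs\text{ does not explain $m$ on }B\cup m\}\,|\,\bx_m,\bs),&m'=m,\\
W^n(\{\bz:m'\in\Gamma(\bz)\}\,|\,\bx_m,\bs),&m'\not\subseteq B\cup m.
\end{cases}
\]
Let $w_B(m,m')=0$ in all other cases. Observe that $w_B(m,m')$ depends only on the codewords indexed by $B\cup m\cup m'$. Put $F(B)=\sum_{m,m'}w_B(m,m')$.

\vspace{0.05in}
{\em Claim 3: For large $n$, uniformly in $\bs$, in $B$ with $|B|\le2kr$, and in the values of $\bx_B$, we have $E[F(B)\,|\,\bx_B]\le2^{-2n\beta}$.}

We use a standard bound \cite{CK}. If a fixed sequence is sent through a memoryless channel $T$, the input and output have joint type $Q$ with probability at most $2^{-nD(Q\|Q_{\rm in}\times T)}$. All the types below have bounded alphabets, so there are polynomially many of them.

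For $m'=m$, take $(\bth,\bx_B,\bs)$ as the input and $(\bx_m,\bz)$ as the output. By Pinsker's inequality, a type violating (\ref{expl}) has divergence at least $\eta^2/2$. These terms therefore contribute at most $\mathrm{poly}(n)2^{-n\eta^2/2}$.

For $m'\not\subseteq B\cup m$, let $J\neq\emptyset$ be the set of senders whose vertex in $m'$ lies outside $B\cup m$. For given $m$ and $J$, there are $O(2^{nR(J)})$ such tuples $m'$. Condition on $\bx_{B\cup m}$ and $\bz$; the codewords $\bx_{m'_J}$ are independent of these. Take $(\bth,\bx_{m'_{A\setminus J}},\bz)$ as the input and $\bx_{m'_J}$ as the output. The divergence is at least $I(X_J\wedge Z|X_{A\setminus J},\Theta)$. By (\ref{emp}), the event $m'\in\Gamma(\bz)$ has probability at most $\mathrm{poly}(n)2^{-n(R(J)+\gamma)}$. These terms contribute at most $\mathrm{poly}(n)2^{-n\gamma}$, and the claim follows.

\vspace{0.05in}
Now define
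\[
F_0(B)=1,\qquad F_{j+1}(B)=\sum_{m,m'}w_B(m,m')\,F_j(B\cup m\cup m').
\]
In each term, condition first on the codewords indexed by $B\cup m\cup m'$, which determine $w_B(m,m')$. Claim 3 and induction on $j$ then give
\[
E[F_j(B)\,|\,\bx_B]\le2^{-2n\beta j}\qquad\text{whenever }|B|\le2k(r-j).
\]
On the other hand, suppose that $F(B)>2^{-n\beta}$ for every $B$ with $|B|\le2kr$. The recursion then gives $F_r(\emptyset)\ge2^{-n\beta r}$. By Markov's inequality, this has probability at most $2^{-n\beta r}$.

Since $|\mathcal S|^n2^{-n\beta r}\to0$, there are codebooks for which every $\bs$ has a set $B=B(\bs)$ with $|B|\le2kr$ and $F(B)\le2^{-n\beta}$. For such codebooks, except with probability
\[
\frac{2kr}{\min_{a\in A}M_a}+2^{-n\beta},
\]
the transmitted tuple $m$ avoids $B$, the sequence $\bs$ explains $m$ on $B\cup m$, and $V(\bz)\subseteq B\cup m$. Marginalizing to $V(\bz)\cup m$ proves the lemma. \qed

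\head{Proof of Theorem 1 (equality of the bounds):} Consider the space of input laws with $N$ values of $\Theta$. For each $A$ with $\lambda_L^A$ finite, let $E_A$ be the set of values taken by $\lambda_L^A$ at its local maxima in this space. The set $E_A$ does not depend on $\Lambda$. It is countable, because each of its elements is the maximum of $\lambda_L^A$ over a member of a fixed countable base of the topology.

Moreover, $E_A$ is defined by polynomial inequalities and quantifiers over real variables. By the Tarski--Seidenberg theorem \cite{BCR}, every such subset of $\mathbb R$ is a finite union of points and intervals. Hence $E_A$ is finite.

If $\Lambda\notin\bigcup_AE_A$, every law $P$ in this space with $\lambda_L^A(P)=\Lambda$ is a limit of laws $P'$ with $\lambda_L^A(P')>\Lambda$. By Lemma 1a), $\mathcal R_A(P)\subseteq\underline C_L$. Thus $\overline C_L=\underline C_L$.

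When $k=\nu=1$, averaging the symmetrizers over the permutations of $H$ makes all $q_e$ equal and does not increase the largest cost. So $\lambda_L^A$ is an average over $\theta$ of a function of $P_{X|\Theta=\theta}$. If $\lambda_L^A(P)=\Lambda<\Lambda_L$, a little time-sharing with a maximizing law raises it above $\Lambda$. This leaves $\Lambda_L$ as the only possible exception. \qed

\head{Proof of Theorem 2:} a) A symmetrizer of $H$ gives one of any subconfiguration, by fixing the letters at the deleted vertices. So $\lambda_L^A\equiv\infty$ if $L_A\le L$, and $\lambda_L^A\equiv0$ otherwise. As $\Lambda=1$, the two bounds of Theorem 1 agree and give the formula. Absorbing $Y$ into $\Theta$ shows that $C_A^R\subseteq C^R$. For $A\ne[k]$, the set $C_A^R$ lies in a coordinate hyperplane. Finally, if $L\ge L^*$, the proof of the inner bound shows that all $I_J^{[k]}(P)$ are positive for strictly positive $P$.

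b) If $I_0=0$, some state distribution makes the averaged channel independent of some input $x_a$. Then $R_a=0$ throughout $C^R$, a contradiction.

The bound on $L^*$ extends one for a single sender \cite{Hughes}. Let $H$ have a symmetrizer, let the $X_v$ be independent and uniform, and let $Z$ have the common conditional law (\ref{sym}). Choose $e_1,\ldots,e_r\in H$ covering $V(H)$ so that each $e_j$ has a vertex $v_j$ outside $V_{j-1}=e_1\cup\cdots\cup e_{j-1}$. By the chain rule and independence,
\[
\log|\mathcal Z|\ge\sum_jI(X_{v_j}\wedge Z|X_{V_j\setminus\{v_j\}})\ge\sum_jI(X_{v_j}\wedge Z|X_{e_j\setminus\{v_j\}})\ge rI_0 .
\]
The last step holds because $Z$ can be generated from $X_{e_j}$ and an independent state. Each sender has at most $r$ vertices, so $|H|\le r^k\le(\log|\mathcal Z|/I_0)^k$.

Now let $R\in int(C^R)$. By a), $\bar p_L(R)=0$ for $L\ge L^*$. For $L<L^*$, inequality (\ref{attack}) with $|H|=L^*$ gives $\bar p_L(R)\ge1-L/L^*$.

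For the reverse inequality, take codes of rate $R$ with vanishing error and lists of size exactly $L^*$. Independently for each $\bz$, keep a uniformly random $L$-subset of the list. For fixed $\bs$, the new success probability has mean $(L/L^*)(1-o(1))$. It is a sum over $\bz$ of independent terms in $[0,u_\bz]$, where
\[
u_\bz=\frac1{|\mathcal M|}\sum_{m\in\phi_{L^*}(\bz)}W^n(\bz|\bx_m,\bs),\qquad\sum_\bz u_\bz^2\le\frac{L^*}{|\mathcal M|}.
\]
By Hoeffding's inequality, it falls $\delta$ below its mean with probability at most $\exp(-2\delta^2|\mathcal M|/L^*)$. A union bound over $\mathcal S^n$ yields the required deterministic decoder. \qed

\head{Proof of Theorem 3:} In \cite{Nit}, $\Omega+1$ is the largest number of edges of a matching or a complete bipartite graph that has a symmetrizer invariant under relabeling of the vertices on each side. Invariance is no restriction, since a symmetrizer can be averaged over the automorphisms that preserve the two sides.

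Let $G$ be a bipartite graph with $h$ edges and no isolated vertices, and let $K$ be large. Take $\mathcal X_1=\mathcal X_2=[K]$ and $\mathcal Z=[K]^{V(G)}$. A state is an edge $f$ of $G$ together with a labeling of $V(G)\setminus f$ by elements of $[K]$. The channel completes this labeling by writing $x_1$ and $x_2$ at the left and right ends of $f$, and outputs the result.

\vspace{0.05in}
{\em Claim 4: For large $K$, a configuration has a symmetrizer if and only if it is a copy of a subgraph of $G$, with the sides preserved.}

The graph $G$ is symmetrized by letting $U_f$ output $(f,x_{V(G)\setminus f})$. Hence so are its subgraphs.

For the converse it suffices to treat $|H|\le h+1$, since a larger configuration contains one of size $h+1$. Let the labels $X_v$, $v\in V(H)$, be independent and uniform, and let $Z$ have the common conditional law (\ref{sym}). For each $e\in H$, the output $Z$ can be generated with a state independent of $X_e$. So, with probability at least $1-4h/K$, the two labels $X_e$ occur in $Z$ at the corresponding ends of an edge of $G$ and nowhere else. For large $K$, there is an outcome in which this holds for every $e$ and all the $X_v$ are distinct. Mapping $v$ to the unique vertex of $G$ labeled $X_v$ embeds $H$ in $G$. This proves the claim.

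Thus $L^*=h$. Choose $G$ to be a disjoint union of $\Omega+1$ stars, each with between $1$ and $\Omega+1$ edges, and with $h$ edges in all. Its largest matching has $\Omega+1$ edges, and no complete bipartite subgraph has more. So the symmetrizability is $\Omega$. \qed

\head{Proof of Theorem 4:} The only configuration of size three consists of three messages. Let $T(\cdot|x_1,x_2,x_3)$ be the common law (\ref{sym}) of a symmetrizer. Since $U_e$ does not depend on $x_e$, changing any one argument from $0$ to $1$ shifts $T$ by one. As $Z\in\{0,1,2,3\}$, this forces $Z=x_1+x_2+x_3$. So there is exactly one symmetrizer, and it outputs the sum of the other two inputs. Also, for uniform $X$ and any independent $S$ we have $I(X\wedge X+S)>0$, because $S$ and $S+1$ have different laws.

a) Here $\lambda_2^{[1]}(P)=2E[X]\le1$, with equality for uniform $X$. So $\underline C_2=\{0\}\ne\overline C_2$. The sum of two codewords is always admissible. Hence (\ref{attack}) gives $\bar p_2(R)\ge\frac13$ for every $R>0$.

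b) Write $p_\theta=P_{X|\Theta}(1|\theta)$. Then $\lambda_2^{[1]}(P)=E[2p_\Theta(1-p_\Theta)]\le\frac12$, with equality only if $p_\Theta=\frac12$ almost surely. So $\underline C_2=\{0\}$. By convexity, $\overline C_2=[0,I^*]$, where
\[
I^*=\min_{P_S(1)\le1/2}I(X\wedge X+S)>0\qquad(X\text{ uniform}).
\]
We must achieve every $0<R<I^*$. Fix $\gamma>0$ with $R+3\gamma\le I^*$.

Let $\Theta$ be uniform on $[K]$, and split the messages into $K$ classes of nearly equal size. Give a message of class $c\in[K]$ the law
\[
P_v(1|\theta)=\tfrac12+b_c(\theta),\qquad b_c(\theta)=\tfrac14\big(1\{\theta=c\}-\tfrac1K\big).
\]
Since $E|b_c(\Theta)|\to0$ as $K\to\infty$, uniform continuity and convexity show that the minimum (\ref{IJ}) is at least $I^*-\gamma$ for every class, once $K$ is large. Fix such a $K$. By Lemma 3, (\ref{emp}) holds for small $\eta$ and large $n$, so Lemma 4 applies. We output $\phi(\bz)$ if it has at most two elements, and the empty list otherwise.

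Consider a limit in Lemma 3 with $h=3$. The state explaining each of the three messages is the sum of the other two inputs. If those two have classes $c\ne c'$, its cost is
\[
\tfrac12-2E[b_c(\Theta)b_{c'}(\Theta)]=\tfrac12+\tfrac1{8K^2}>\Lambda .
\]
So all three messages have the same class $c$, and each state satisfies $E[S|\Theta=\theta]=1+2b_c(\theta)$.

Consequently, the following holds for small $\eta$ and large $n$. Suppose that an admissible $\bs$ explains a message $m$ of class $c$ on $V(\bz)\cup m$, and that $|\phi(\bz)|\ge3$. Then, for every $\theta$, the average of $s_t$ over $\{t:\theta_t=\theta\}$ differs from $1+2b_c(\theta)$ by less than $\frac14$.

A given $\bs$ has this property for at most one class, because $2b_c(c)-2b_{c'}(c)=\frac12$ for $c'\ne c$. Together with Lemma 4, this bounds the error by $1/K+o(1)$, uniformly over admissible $\bs$. Thus $\bar p_2(R)\le1/K$ for every large $K$, and so $\bar p_2(R)=0$. \qed

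\section{Discussion}

Theorem 1 does not determine $C_L$ at the finitely many exceptional values of $\Lambda$, and we leave that question open. By Theorem 4, it cannot be settled by choosing between the strict and the weak inequality in the formula. In part b) of that theorem, the jammer can afford the attack only when it guesses the class of the transmitted message. An answer at the exceptional values must therefore reflect how the symmetrizing cost behaves near its maxima.

Our converse neither uses nor proves the combinatorial conjecture of \cite{ZJB}. It needs only pairwise near-independence of the coordinates on a subcode, which Lemma 2 provides.

\section{Appendices}

\subsection{Proof of Lemma 1}

a) If $\lambda_H$ is finite, it is the minimum of a jointly continuous function over a fixed compact set of symmetrizers, so it is continuous. The information in (\ref{IJ}) is uniformly continuous in $(P,q)$. If $q$ is feasible for $P$, then $(1-\tau)q+\tau q_0$ is feasible for every $P'$ within a distance of $P$ that depends only on $\tau>0$. Exchanging $P$ and $P'$ gives the continuity of $I_J^A$.

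b) Keep the conditional laws $P_{X_a|\Theta}$ fixed and vary $P_\Theta$. If $\lambda_H$ is finite, write $\max_e\ell(q_e)$ as a maximum over distributions $w$ on $H\times[\nu]$. By the minimax theorem,
\[
\lambda_H(P)=\max_w\sum_\theta P_\Theta(\theta)f_{H,w}(\theta),
\]
where $f_{H,w}(\theta)$ is the least value of $\sum_{e,j}w(e,j)E[\ell_j(S_e)|\Theta=\theta]$ over the symmetrizers used at $\theta$, and $S_e$ is the state generated by $U_e$.

The program (\ref{IJ}) is convex, and $q_0$ is strictly feasible for it. Lagrange duality gives
\[
I_J^A(P)=\max_{\rho\ge0}\sum_\theta P_\Theta(\theta)g_{J,\rho}(\theta),
\]
where
\[
g_{J,\rho}(\theta)=\min_q\Big[I(X_J\wedge Z|X_{[k]\setminus J},\Theta=\theta)+\sum_j\rho_j\big(E[\ell_j(S)|\Theta=\theta]-\Lambda\big)\Big].
\]
Neither $f_{H,w}$ nor $g_{J,\rho}$ depends on $P_\Theta$. Fix a maximizing $w$ for each $H$ of size $L+1$ with finite cost, and a maximizing $\rho$ for each $J$. The resulting averages, together with the input marginals, make up at most $N-1$ linear functionals of $P_\Theta$. By Carath\'eodory's theorem, some distribution on at most $N$ points preserves all of them. For this distribution, the maxima over $w$ and $\rho$ are at least as large as before. \qed

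\subsection{Proof of Lemma 2}

For a uniformly chosen codeword and any $t,t_1,\ldots,t_r\in[n]$, the chain rule gives
\[
\sum_{j=1}^rI(X_t\wedge X_{t_j}|X_{t_1},\ldots,X_{t_{j-1}})\le\log|\mathcal X| .
\]
Averaging over all the indices, we find a set $T\subseteq[n]$ with $|T|<r$ such that
\[
\frac1{n^2}\sum_{t,t'}I(X_t\wedge X_{t'}|X_T)\le\frac{\log|\mathcal X|}{r}.
\]
By Markov's inequality, the values $x_T$ for which the corresponding conditional average is at most twice this bound have total probability at least $\frac12$. One of them has probability at least $\frac12|\mathcal X|^{-r}$. Keep the messages whose codewords take this value on $T$. \qed

\end{document}
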